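\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{them}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{remm}{Remark}

\newcommand{\SC}{\mathcal{C}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\sk}{\mathcal{K}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{Structure in the Knot Concordance Group from Finite Covers}
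\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec1}

Knots in $S^3$, taken up to locally flat concordance, form an abelian
group $\SC$ under connected sum. Cochran, Orr and Teichner \cite{COT1}
filtered this group by the subgroups $\SF_h$ of \emph{$h$-solvable} knots,
$$
\dots\subset\SF_{2.5}\subset\SF_2\subset\SF_{1.5}\subset\SF_1
\subset\SF_{0.5}\subset\SF_0\subset\SC,
$$
whose definition is recalled in Section~\ref{sec2}. The Arf invariant
vanishes on $\SF_0$, the algebraic concordance class on $\SF_{0.5}$, and
the Casson--Gordon obstructions on $\SF_{1.5}$. We give an elementary
proof of the main theorem of \cite{COT2}, which concerns knots lying
beyond all of these invariants.

\begin{them}
$\SF_2/\SF_{2.5}$ has infinite rank.
\end{them}

The original proof uses $L^2$-signatures, linking forms over
noncommutative rings, and a special ribbon knot for which two successive
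linking forms have unique metabolizers. Later proofs do without the
special knot and apply to every $\SF_n/\SF_{n.5}$. Cochran and Teichner
\cite{CT} obtained positive rank with the help of the Cheeger--Gromov
estimate. Infinite rank is due to Cochran, Harvey and Leidy \cite{CHL},
and further proofs were given by Cha \cite{Ch2} and T.~Kim \cite{K}. All
of these still rely on $L^2$-signatures and on noncommutative Blanchfield
forms. The proof below uses neither.

The examples are as follows. Zero surgery on the square knot $R$ fibers
over the circle with fiber a closed surface $\Sigma$ of genus two. The
four generators of $\pi_1(\Sigma)$ have six commutators, and $K_i$ is
obtained by tying a knot $J_i$ into $R$ along each of these six curves. A
relation among the $K_i$ modulo $\SF_{2.5}$ produces a $4$-manifold $X$
bounded by the zero surgery on $R$. We map $\pi_1(X)$ onto a group
$P\rtimes\Z$ in which $P$ is a \emph{finite} metabelian $p$-group. This
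choice makes each of the three main steps short.

\begin{enumerate}
\item The obstruction is the signature of a finite hermitian matrix. Its
vanishing comes from the fact that all composition factors of $\F_p[P]$
are trivial (Proposition~\ref{vanishing}).
\item The contribution of $R$ is bounded, because a multiple of its zero
surgery bounds one fixed $4$-manifold over all the groups that can occur
for a given $p$ (Lemma~\ref{bound}).
\item One of the six curves survives in $P$. Indeed, duality over the
commutative ring $\F_p[t,t^{-1}]$ shows that the image of $\pi_1(\Sigma)$
contains $(\Z/p)^5$ (Lemma~\ref{growth}), and a group with four generators
and such a subgroup is not abelian.
\end{enumerate}

Much of the framework is borrowed. Genetic modification, and the device of
capping off all summands of a connected sum but one, come from
\cite{COT2}. Modifying a fibered knot of genus two along several curves,
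so as to overwhelm a bounded error term, is the strategy of \cite{CT}.
Detecting each generator with its own prime, by means of a commutator
series with mod $p$ coefficients, is due to Cha \cite{Ch2}. Kim \cite{K}
combined the last two ideas, and his is the closest earlier proof; it uses
Cha's amenable $L^2$-signature theorem, the Cheeger--Gromov bound and
higher-order Blanchfield forms. Iterated finite $p$-covers were applied to
the solvable filtration of \emph{links} in \cite{Ch1}. What we add is the
observation that for knots one may work mod $p$ at every stage above the
infinite cyclic cover, and the counting argument that this permits. No
result of \cite{COT2} is assumed, nor is the obstruction theory of
\cite{COT1}.

\begin{remm}
With one more paragraph of counting, the same proof shows that
$\SF_n/\SF_{n.5}$ has infinite rank for every $n\ge1$. This is carried out
in Section~\ref{app}.
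\end{remm}

\section{$n$-solvable knots and signatures of finite covers}\label{sec2}

Manifolds are topological and oriented, and apart from covering spaces
they are compact, so that they have the homotopy type of finite complexes.
We write $M_K$ for the zero surgery on a knot $K$. The derived series of a
group is $G^{(0)}=G$, $G^{(n+1)}=[G^{(n)},G^{(n)}]$. For a $4$-manifold
$W$, let $W^{(n)}$ be the cover with fundamental group $\pi_1(W)^{(n)}$,
and let $\la_n$ and $\mu_n$ be the equivariant intersection and
self-intersection forms on $H_2(W^{(n)})$.

\begin{defn}[{\cite[Sections 1 and 8]{COT1}}]\label{solution}
An \emph{$n$-solution} for $K$ is a connected spin $4$-manifold $W$ with
$\p W=M_K$ such that $H_1(M_K)\to H_1(W)$ is an isomorphism, and which has
classes $\ell_1,\dots,\ell_r,d_1,\dots,d_r\in H_2(W^{(n)})$ with the
following properties. They project to a basis of $H_2(W)$; the forms
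$\la_n$ and $\mu_n$ vanish on the span of the $\ell_a$ and on the span of
the $d_a$; and $\la_n(\ell_a,d_b)=\delta_{ab}$. It is an
\emph{$(n.5)$-solution} if moreover the $\ell_a$ lift to classes in
$H_2(W^{(n+1)})$ on whose span $\la_{n+1}$ and $\mu_{n+1}$ vanish. The
knots having an $h$-solution make up the subgroup $\SF_h$ of $\SC$.
\end{defn}

A solution has signature zero. The exterior of a slice disk is an
$h$-solution for every $h$, with $r=0$. The condition on $H_1$ implies by
duality that $H_3(W)=0$ and that $H_2(W)$ is free of rank $\chi(W)$. So,
given that condition, to recognize an $n$-solution it is enough to find
$2r=\chi(W)$ classes with the stated intersections and self-intersections.
They project to a basis because their intersection matrix is unimodular,
and $W$ is spin because this matrix is even and $H_1(W)$ is torsion-free.

If $V$ is a finite-dimensional unitary representation of $\pi_1(W)$, let
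$\s(W;V)$ be the signature of the hermitian intersection form on
$H_2(W;V)$. For $z\in S^1$, let $\C_z$ be the representation of
$\Z=\langle t\rangle$ on $\C$ in which $t$ acts by $z$. Let $\s_J(z)$ be
the Levine--Tristram signature of a knot $J$, that is, the signature of
$(1-z)A+(1-\bar z)A^T$ for a Seifert matrix $A$. We quote two classical
facts.

\begin{enumerate}
\item[(2.2)] The signature $\s(W;V)$ is additive when manifolds are glued
along boundary components (Novikov additivity). If $W$ is closed and $V$
factors through a group $\G$ with $H_4(\G;\Q)=0$, then
$\s(W;V)=\dim V\cdot\s(W)$. Indeed, both sides are invariants of oriented
topological bordism over $\G$, and a nonzero multiple of $W$ is bordant to
a manifold mapping trivially to $\G$.
\item[(2.3)] A knot $J$ of Arf invariant zero has a $0$-solution $W_J$
\cite[Section 1]{COT1}, and after spin surgery on circles we may assume
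$\pi_1(W_J)\cong\Z$. If $p$ is prime and $\zeta^p=1$, then
$\s(W_J;\C_\zeta)=\s_J(\zeta)$ \cite[Lemma 3.1]{CG}. (A universal sign,
which depends on conventions, plays no role below.)
\end{enumerate}
\setcounter{thm}{3}

Fix a transcendental number $\omega\in S^1$. From now on $\G$ denotes a
group $P\rtimes\langle t\rangle$, where $P$ is a finite $p$-group and $t$
has infinite order, and $\e:\G\to\Z$ is the projection. Our representation
is
$$
V=\Z\G\otimes_{\Z[t,t^{-1}]}\C_\omega .
$$
It has basis $P$, and $g\in\G$ acts as $\omega^{\e(g)}$ times a
permutation matrix. Thus $V$ is unitary, its restriction to $P$ is the
regular representation, and $g-1$ is invertible on $V$ whenever
$\e(g)\ne0$.

Call $\phi:\pi_1(W)\to\G$ \emph{admissible} if $\e\phi$ is onto. Let
$\wt W$ be the associated $\G$-cover, which may be disconnected, and let
$\wh W=\wt W/\langle t\rangle$. Then $\wh W$ is a finite cover of $W$, of
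degree $|P|$, with infinite cyclic cover $\wt W$. Writing
$\La=\F_p[t,t^{-1}]$, we have
$$
H_*(W;V)=H_*(\wh W;\C_\omega),\qquad H_*(\wt W;\F_p)=H_*(\wh W;\La).
$$
Note that a finitely generated $\La$-module is torsion if and only if it
is finite. In the next two lemmas $\sk$ stands for either of the fields
$\F_p(t)$ and $\C_\omega$. The first is a form of a familiar property of
$p$-groups; compare \cite{L} and \cite{FP}.

\begin{lem}\label{pcover}
Let $C$ be a chain complex of finitely generated free right
$\Z\G$-modules. If $H_q(C\otimes_{\Z P}\F_p)$ is finite, then
$H_q(C\otimes_\Z\F_p)$ is finite and
$H_q(C\otimes_{\Z[t,t^{-1}]}\sk)=0$.
\end{lem}

\begin{proof}
Every composition factor of the $P$-module $\F_p[P]$ is the trivial module
$\F_p$. Hence $C\otimes_\Z\F_p=C\otimes_{\Z P}\F_p[P]$ has a finite
filtration all of whose quotients are $C\otimes_{\Z P}\F_p$. This gives
the finiteness, and therefore the vanishing over $\F_p(t)$. The boundary
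maps of $C$ are finite matrices over $\Z[t,t^{-1}]$. A minor that is
nonzero mod $p$ is nonzero at $t=\omega$, so their ranks over $\C_\omega$
are at least their ranks over $\F_p(t)$. Thus $H_q$ vanishes over
$\C_\omega$ too.
\end{proof}

\begin{lem}\label{ranks}
Let $W$ be a $0$-solution with $\chi(W)=2r$, and let $\phi$ be admissible.
Then $H_*(\p\wh W;\sk)=0$, $H_q(\wh W;\sk)=0$ for $q\ne2$, and
$H_2(\wh W;\sk)$ has dimension $2r|P|$.
\end{lem}

\begin{proof}
Let $Y$ be $W$ or $\p W$. Since $H_1(Y)\cong\Z$, the exact sequence of the
infinite cyclic cover $Y^{(1)}$ \cite{M} shows that $t-1$ is onto on
$H_1(Y^{(1)};\F_p)$. So this $\La$-module is torsion, hence finite, as is
$H_0(Y^{(1)};\F_p)$. By Lemma~\ref{pcover}, $H_q(\wh Y;\sk)=0$ for $q\le1$.
Poincar\'e duality now gives $H_*(\p\wh W;\sk)=0$, and then
$H_q(\wh W;\sk)\cong H^{4-q}(\wh W;\sk)=0$ for $q\ge3$. The remaining
group has dimension $\chi(\wh W)=2r|P|$.
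\end{proof}

The following is a finite-dimensional counterpart of
\cite[Theorem 4.2]{COT1} and \cite[Theorem 1.3]{Ch2}.

\begin{prop}\label{vanishing}
If $W$ is an $(n.5)$-solution with $n\ge1$, $\phi$ is admissible and
$\G^{(n+1)}=1$, then $\s(W;V)=0$.
\end{prop}

\begin{proof}
Let $C$ be the chain complex of $\wt W$. Since $\G^{(n+1)}=1$, the lifts
of the $\ell_a$ give $r$ cycles in $C_2$ whose equivariant intersections
all vanish. Form $C'$ by adjoining $r$ free generators in degree $3$ with
these cycles as boundaries. For any $\Z\G$-module $\SM$ there is an exact
sequence
$$
H_3(C\otimes\SM)\lra H_3(C'\otimes\SM)\lra\SM^r
\xrightarrow{\ \ell\ }H_2(C\otimes\SM).
$$
First take $\SM=\F_p[\G/P]=\La$. The left term is $H_3(W^{(1)};\F_p)$,
which is finite by Lemma~\ref{ranks} for the trivial $p$-group. The map
$\ell$ is injective, since $\la_1(\ell_a,d_b)=\delta_{ab}$. So
$H_3(C'\otimes_{\Z P}\F_p)$ is finite, and Lemma~\ref{pcover} gives
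$H_3(C'\otimes V)=0$. Taking $\SM=V$, we find that $\ell$ embeds $V^r$ in
$H_2(W;V)$ as an isotropic subspace of dimension $r|P|$. By
Lemma~\ref{ranks} the form on $H_2(W;V)$ is nonsingular of dimension
$2r|P|$. Hence its signature is zero.
\end{proof}

Every solution comes with groups $\G$ of its own. For a group $N$ and a
prime $p$, put
$$
N_0=N,\qquad N_{k+1}=[N_k,N_k]\,N_k^{\,p},
$$
so that $N_k/N_{k+1}=H_1(N_k;\F_p)$. Let $G$ be the fundamental group of a
solution, let $t\in G$ be a meridian, and let $N=G^{(1)}$. Then
$$
G^{(k+1)}\subset N_k,\qquad G/N_k=(N/N_k)\rtimes\langle t\rangle,
$$
and \emph{$N/N_k$ is a finite $p$-group}. This last statement follows by
induction, since Lemma~\ref{ranks} for $\G=G/N_k$ shows that
$N_k/N_{k+1}=H_1(\wt W;\F_p)$ is finite.

Finally, set $s_p(J)=\sum_{\zeta^p=1}\s_J(\zeta)$, which is additive under
connected sum. We need the following supply of knots (compare
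\cite[Proposition 4.12]{Ch2}). The proof, a computation with $2\times2$
matrices, is in Section~\ref{app}.

\begin{prop}\label{independence}
There are primes $p_1<p_2<\cdots$, with $p_1$ as large as desired, and
knots $A_1,A_2,\dots$ such that $s_{p_i}(A_i)>0$ and $s_{p_i}(A_j)=0$ for
$i<j$.
\end{prop}

\section{Constructing $n$-solutions by Genetic Modification}\label{sec3}

We recall the construction of \cite[Section 3]{COT2} and prove what we
need about it. Let $\eta$ be a curve in $S^3\setminus K$ that is unknotted
in $S^3$, and let $K'$ be the result of tying a knot $J$ into the strands
of $K$ that pass through a disk bounded by $\eta$. Then $M_{K'}$ is
obtained from $M_K$ by replacing a tubular neighborhood of $\eta$ with the
exterior of $J$, the meridian of $J$ taking the place of the longitude of
$\eta$. If $\eta$ is a meridian of $K$, then $K'=K\#J$.

Suppose that $B$ is a $4$-manifold with $\p B=M_J$. Glue the surgery solid
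torus of $M_J$ to the neighborhood of $\eta\times\{1\}$ in the boundary of
$M_K\times[0,1]$. The result is a cobordism from $M_K$ to $M_{K'}$, and we
say that the \emph{block} $B$ has been attached along $\eta$. The same can
be done along all components of a trivial link at once. Fix $n\ge1$, and
let $E$ be a cobordism from $M_K$ to $M_{K'}$ built in this way from
blocks of two kinds:
\begin{enumerate}
\item[(a)] a manifold $W_J$ as in (2.3), attached along a curve in
$\pi_1(M_K)^{(n)}$;
\item[(b)] an $n$-solution, attached along a meridian of $K$.
\end{enumerate}

\begin{prop}\label{construction}
If $W$ is an $n$-solution for $K$, then $W\cup E$ is an $n$-solution for
$K'$. If $W$ is an $n$-solution for $K'$, then $W\cup-E$ is an
$n$-solution for $K$.
\end{prop}

\begin{prop}\label{additivity}
For any admissible $\phi:\pi_1(E)\to\G$, the signature $\s(E;V)$ is the
sum of $\s(B;V)$ over the blocks $B$.
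\end{prop}

\begin{proof}[Proof of Proposition \ref{construction}]
Let $X$ be either union. The core of each attaching solid torus generates
$H_1$ of its block. So $H_1(E)\cong\Z$, generated by a meridian at either
end, and $X$ satisfies the condition on $H_1$. The Euler characteristic of
$X$ is the sum of those of $W$ and of the blocks. The inclusions of $W$
and of the blocks of kind (b) lift to maps of $n$-th derived covers. A
block of kind (a) itself lifts to $X^{(n)}$, since its fundamental group
is generated by its attaching curve. Thus the classes $\ell_a,d_a$ of all
these pieces give $\chi(X)$ classes in $H_2(X^{(n)})$. They have the
required intersections and self-intersections, by naturality within each
piece and because different pieces have disjoint interiors. The remark
after Definition~\ref{solution} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{additivity}]
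Let $T$ be the attaching solid torus of a block $B$. Then $H_2(T;V)=0$,
and $H_1(T;V)\to H_1(B;V)$ is injective. In case (a) this is because
$\pi_1(T)\to\pi_1(B)$ is an isomorphism. In case (b) it is because a
meridian has no fixed vector in $V$, so that $H_1(T;V)=0$. By the
Mayer--Vietoris sequence, $H_2(E;V)$ is the orthogonal sum of the groups
$H_2(B;V)$ and of $H_2(M_K\times[0,1];V)$. The form is zero on the last
summand.
\end{proof}

\begin{example}\label{example}
Let $K$ be slice, with slice disk exterior $D$, and let all blocks of $E$
be of kind (a) and be copies of the same $W_J$. Then $Z=D\cup E$ is an
$n$-solution for $K'$. Suppose that $\G^{(n)}$ is an elementary abelian
$p$-group. Under a homomorphism $\phi:\pi_1(E)\to\G$, each attaching curve
$\eta$ goes to an element of $P$ of order $1$ or $p$. Accordingly, the
restriction of $V$ to the block is either trivial or the sum of $|P|/p$
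copies of $\bigoplus_{\zeta^p=1}\C_\zeta$. By (2.3),
\begin{equation}\label{block}
\s(W_J;V)=
\begin{cases}
0&\text{if }\phi(\eta)=1,\\
|P|\,s_p(J)/p&\text{if }\phi(\eta)\ne1.
\end{cases}
\end{equation}
If $\phi$ is defined and admissible on $\pi_1(Z)$, then $\s(D;V)=0$ by
Proposition~\ref{vanishing}. So by (2.2) and
Proposition~\ref{additivity}, \emph{$\s(Z;V)$ is a nonnegative integer
multiple of $|P|\,s_p(J)/p$.}
\end{example}

\section{The Main Theorem}\label{sec4}

\begin{thm}\label{main}
$\SF_2/\SF_{2.5}$ has infinite rank.
\end{thm}

Let $R$ be the square knot, the sum of a trefoil and its inverse. It is
slice and fibered of genus two. So $M_R$ fibers over the circle with fiber
a closed surface $\Sigma$ of genus two, and the group
$$
\Pi=\pi_1(\Sigma)=\pi_1(M_R)^{(1)}
$$
has four generators $x_1,\dots,x_4$. We begin with two lemmas about an
arbitrary $n$-solution $X$ for $R$, where $n\ge1$; only $n=2$ is needed in
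this section. In both, $p$ is a prime, $G=\pi_1(X)$, $N=G^{(1)}$, and $t$
is a meridian of $R$.

\begin{lem}\label{bound}
There is a constant $\kappa_p$, depending only on $p$ and $n$, such that
$|\s(X;V)|\le\kappa_p|P|$ for $\G=G/N_n$ and $P=N/N_n$.
\end{lem}

\begin{proof}
Since $\Pi$ is finitely generated, $\Pi/\Pi_n$ is finite. The group
$Q=\pi_1(M_R)/\Pi_n$ therefore has the rational homology of a circle, as
does $\G$. So the bordism group $\Omega_3(BQ)\cong H_3(Q)$ is torsion, and
for some $e\ge1$ the union of $e$ copies of $M_R$ bounds a smooth
$4$-manifold $U$ over $Q$. Fix $U$ and a triangulation of it, with $c$
two-simplices. These choices do not involve $X$.

As $\Pi_n$ maps into $N_n$, the map $\pi_1(M_R)\to\G$ factors through $Q$.
Hence $-U$ and $e$ copies of $X$ glue to a closed manifold over $\G$.
Since $\s(X)=0$, (2.2) gives
$$
e\,\s(X;V)=\s(U;V)-|P|\,\s(U).
$$
Each term on the right is at most $c|P|$ in absolute value. Take
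$\kappa_p=2c$.
\end{proof}

The second lemma rests on the classical principle that at most half of an
Alexander module dies in a slice disk exterior (see \cite[Lemma 6]{B} for
a version over $\La$, and \cite[Theorem 4.4]{COT1} for solutions). We
apply it to a finite cover.

\begin{lem}\label{growth}
Let $S_k$ be the image of $\Pi$ in $N/N_k$. For $0\le k<n$, the kernel of
$S_{k+1}\to S_k$ is an $\F_p$-vector space of dimension at least
$|S_k|+1$.
\end{lem}

\begin{proof}
Form $\wt X$ and $\wh X$ using $\G=G/N_k$ and $P=N/N_k$. The component of
$\p\wt X$ through the base point is $\Sigma_k\times\R$, where $\Sigma_k$
is the connected cover of $\Sigma$ with group $S_k$. This component is
preserved by $t$, and its quotient is a component $Y$ of $\p\wh X$.
Consider the map induced by inclusion,
$$
j:H_1(Y;\La)=H_1(\Sigma_k;\F_p)\lra H_1(\wh X;\La)=N_k/N_{k+1}.
$$
Its image is the kernel of $S_{k+1}\to S_k$. Its domain has dimension
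$2|S_k|+2$, because $\chi(\Sigma_k)=-2|S_k|$. So it suffices to show that
$|\ker j|\le|\im j|$. All coefficients below are in the principal ideal
domain $\La$.

Since $G^{(n)}\subset N_k$, the classes $\ell_a,d_a$ project to $\wt X$.
Their translates by $P$ are $2r|P|$ elements of $H_2(\wh X)$ whose
intersection matrix over $\La$ is
$\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. By
Lemma~\ref{ranks} they span a submodule of full rank. Any homomorphism
$H_2(\wh X)\to\La$ agrees on this submodule, and hence everywhere, with
intersection against some class in $H_2(\wh X)$.

Now let $x\in\ker j$, and write $x=\p y$ with $y\in H_2(\wh X,\p\wh X)$.
By the previous paragraph we may alter $y$ by a class from $H_2(\wh X)$ so
that its Poincar\'e dual $y^*\in H^2(\wh X)$ evaluates to zero on
$H_2(\wh X)$. By the universal coefficient theorem, $y^*$ then lies in the
subgroup $\Ext^1_\La(H_1(\wh X),\La)$. The Poincar\'e dual of $x$ is, up
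to sign, the restriction of $y^*$ to $Y$. Thus duality embeds $\ker j$ in
the image of
$$
j^*:\Ext^1_\La(H_1(\wh X),\La)\lra\Ext^1_\La(H_1(Y),\La)\subset H^2(Y).
$$
This map factors through $\Ext^1_\La(\im j,\La)$, which has the same order
as the finite module $\im j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $n=2$. Represent the conjugacy classes of the six commutators
$[x_a,x_b]\in\pi_1(M_R)^{(2)}$, $a<b$, by disjoint curves
$\eta_1,\dots,\eta_6$ in $S^3\setminus R$. Crossing changes among these
curves do not affect their homotopy classes, so we may assume that they
form a trivial link in $S^3$. With $p_i$ and $A_i$ as in
Proposition~\ref{independence}, let $J_i$ be the sum of a large even
number of copies of $A_i$. Then $J_i$ has Arf invariant zero, and
\begin{equation}\label{choice}
s_{p_i}(J_i)>p_i\,\kappa_{p_i},\qquad s_{p_i}(J_j)=0\quad\text{for }i<j.
\end{equation}
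Let $K_i$ be the result of tying $J_i$ into $R$ along each of
$\eta_1,\dots,\eta_6$. Example~\ref{example} provides a $2$-solution $Z_i$
for $K_i$. We show that the $K_i$ are linearly independent modulo
$\SF_{2.5}$.

Suppose that a nontrivial combination $K=\#_j\,c_jK_j$ has a
$(2.5)$-solution $W$. Let $i$ be the least index with $c_i\ne0$, and put
$p=p_i$. Replacing $K$ by $-K$ if necessary, assume $c_i>0$. Then $K$ is
the sum of one copy of $K_i$ and of further summands, each of which is
either $K_i$ or $\pm K_j$ with $j>i$. Build a cobordism $E$ from $M_R$ to
$M_K$ by attaching a copy of $W_{J_i}$ along each of
$\eta_1,\dots,\eta_6$ and, for each further summand, the corresponding
block $Z_i$ or $\pm Z_j$ along a small meridian of $R$. By
Proposition~\ref{construction},
$$
X=W\cup-E
$$
is a $2$-solution for $R$. Let $\phi:G\to\G=G/N_2$ be the projection. It
is admissible on $W$, on $E$ and on each block of kind (b). The group
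$\G^{(2)}\subset N_1/N_2$ is elementary abelian, and so $\G^{(3)}=1$.

Lemma~\ref{growth} with $k=0$ gives $|S_1|\ge p^2\ge4$. With $k=1$ it then
shows that $S_2$ contains $(\Z/p)^5$. But $S_2$ is generated by the images
of $x_1,\dots,x_4$, and a subgroup of an abelian group with four
generators needs at most four generators. So $S_2$ is not abelian, which
means that $\phi$ is nontrivial on at least one of
$\eta_1,\dots,\eta_6$.

We now add up signatures. By Proposition~\ref{vanishing}, $\s(W;V)=0$. So
by (2.2) and Proposition~\ref{additivity}, $-\s(X;V)$ is the sum of the
signatures of the blocks of $E$. By Example~\ref{example} and
\eqref{choice}, the blocks $\pm Z_j$ with $j>i$ contribute zero, and the
blocks $Z_i$ contribute nonnegative amounts. By \eqref{block}, each of the
six blocks $W_{J_i}$ contributes $0$ or $|P|\,s_p(J_i)/p$, and we have
just seen that the second case occurs. Therefore
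$$
|\s(X;V)|\ge|P|\,s_p(J_i)/p>\kappa_p|P|,
$$
contrary to Lemma~\ref{bound}.
\end{proof}

\section{Appendix: The Auxiliary Knots and the Higher Quotients}\label{app}

We prove Proposition~\ref{independence} and then extend
Theorem~\ref{main} to all $n\ge1$. The extension is not used above.

\begin{proof}[Proof of Proposition \ref{independence}]
For $m\ge1$ let $T_m$ be a knot with Seifert matrix
$\left(\begin{smallmatrix}1&1\\0&m\end{smallmatrix}\right)$. Put
$u=|1-z|^2$. The hermitian matrix defining $\s_{T_m}(z)$ has trace
$(m+1)u$ and determinant $u(mu-1)$. So $\s_{T_m}(z)$ is $0$, $1$ or $2$
according as $u$ is less than, equal to or greater than $1/m$. Hence the
signature function of $T_{m+1}\#-T_m$ is nonnegative, vanishes when $z=1$
or $u>1/m$, and equals $2$ on the open arcs where $1/(m+1)<u<1/m$.

Given $p_1,\dots,p_{j-1}$, choose $m$ so large that $u>1/m$ at every
nontrivial $p_i$-th root of unity with $i<j$, and let
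$A_j=T_{m+1}\#-T_m$. Then $s_{p_i}(A_j)=0$ for $i<j$. For every
sufficiently large prime $p_j$ the open arcs contain a $p_j$-th root of
unity, and then $s_{p_j}(A_j)>0$.
\end{proof}

\begin{thm}[Cochran--Harvey--Leidy \cite{CHL}]
For every $n\ge1$, the group $\SF_n/\SF_{n.5}$ has infinite rank.
\end{thm}

\begin{proof}
Choose the primes so that $p_1^2\ge4n+3$. In the definition of $K_i$,
replace the six commutators by finitely many elements of
$\Pi^{(n-1)}=\pi_1(M_R)^{(n)}$ representing all elements of the finite
group $(\Pi/\Pi_n)^{(n-1)}$, formed with $p=p_i$. The proof of
Theorem~\ref{main} then applies with $\G=G/N_n$, provided that one of
these curves survives in $\G$. So we must show that $S=S_n$ has
$S^{(n-1)}\ne1$.

Let $b_k$ be the index of $S^{(k)}$ in $S$. Since $S$ has four generators,
$S^{(k)}$ is generated by $4b_k$ elements, by Schreier's lemma. The
exponent of $S$ divides $p^n$, so
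$$
b_{k+1}\le b_k\,p^{4nb_k}\le p^{(4n+1)b_k}.
$$
We claim that $|S_{k+1}|\ge(4n+3)b_k$ for $0\le k<n$. For $k=0$ this holds
because $|S_1|\ge p^2$. If it holds for $k$, and $k+1<n$, then
Lemma~\ref{growth} gives
$$
|S_{k+2}|\ge p^{|S_{k+1}|}\ge p^{(4n+3)b_k}\ge p^2b_{k+1}\ge(4n+3)b_{k+1}.
$$
This proves the claim. In particular $|S|>b_{n-1}$, so $S^{(n-1)}\ne1$.
\end{proof}

\end{document}
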